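\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\pz}{\partial_z}
\newcommand{\pt}{\partial_t}
\newcommand{\cL}{\mathcal L}
\newcommand{\ls}{\lesssim}
\newcommand{\ini}{{\rm in}}

\begin{document}

\title[Global boundedness for the 3D PKS-NS system]{A short proof of global boundedness for the 3D Patlak-Keller-Segel-Navier-Stokes system near the Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui, Wang, Wang, Wei and Yang proved that a Couette flow of large amplitude $A$ prevents blow-up in the 3D Patlak-Keller-Segel-Navier-Stokes system in a finite channel, for velocity perturbations of size $A^{-\epsilon_1}$ with $\epsilon_1>\frac23$. The cell mass $M$ is arbitrary if there is a logistic source, and $M<\frac{8\pi}{9}$ otherwise. We give a short proof of this theorem. It uses a continuity argument for a single quantity, the space-time $L^2$ norm of the force acting on the fluid, and it needs only the basic energy norm of the density. Without logistic source it allows $M\le4\pi$.
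\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=\mathbb T\times\mathbb I\times\mathbb T$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\mathbb I=[-1,1]$. In this channel we study the Patlak-Keller-Segel-Navier-Stokes (PKS-NS) system
\begin{equation}\label{ini}
\left\{\begin{array}{l}
\pt n+v\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c)-\mu n^2,\\
-\Delta c+c=n,\\
\pt v+v\cdot\nabla v+\nabla P=\Delta v+ne_1,\qquad\nabla\cdot v=0.
\end{array}\right.
\end{equation}
Cells of density $n$ move up the gradient of a chemical $c$, die at the rate $\mu n$ with $\mu\ge0$, and push a fluid of velocity $v$ and pressure $P$ in the direction $e_1=(1,0,0)$.

Without the fluid and with $\mu=0$, this is the model of Patlak \cite{Pat} and Keller-Segel \cite{KS}. In three dimensions its solutions can blow up however small their mass is \cite{Nag}. Tello-Winkler \cite{TeW} showed that logistic damping with $\mu>\frac13$ rules this out. Advection can have a similar effect: see Kiselev-Xu \cite{KX} for mixing flows and Bedrossian-He \cite{BH} for shear flows.

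For the coupled system, Zeng-Zhang-Zi \cite{ZZZ} treated the 2D Couette flow. In three dimensions, Cui-Wang-Wang considered a linearized fluid in the channel \cite{CWW1} and the full system in $\mathbb T\times\mathbb R\times\mathbb T$ \cite{CWW2}, and Cui-Wang-Wang-Wei \cite{CWWW} reached every mass below $16\pi^2$ in $\mathbb T^3$. The full system with no-slip walls was handled by Cui-Wang-Wang-Wei-Yang \cite{CWWWY}, using linear estimates of Chen-Wei-Zhang \cite{CWZ}. The purpose of this paper is to reprove the theorem of \cite{CWWWY} more simply.

Write $v=Aye_1+u$ and $\cL=\pt+Ay\px-\Delta$. Then \eqref{ini} becomes
\begin{equation}\label{main}
\left\{\begin{array}{l}
\cL n+u\cdot\nabla n=-\nabla\cdot(n\nabla c)-\mu n^2,\qquad-\Delta c+c=n,\\
\cL u+Au_2e_1+\nabla P=ne_1-u\cdot\nabla u,\qquad\nabla\cdot u=0,\\
n=c=0,\ u=0\ \text{ on }y=\pm1,\qquad(n,u)|_{t=0}=(n_\ini,u_\ini).
\end{array}\right.
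\end{equation}
In \cite{CWWWY} time is also rescaled by $A$, which has no effect on the statement below. As usual, $u_\ini$ is divergence free and vanishes on the walls.

\begin{Thm}\label{thm}
Let $\epsilon_1>\frac23$, $C_0>0$, $0\le n_\ini\in L^\infty\cap H^1(\Omega)$ and $u_\ini\in H^2(\Omega)$. Suppose that one of the following holds:
\begin{itemize}
\item Case I: $\mu>0$;
\item Case II: $\mu=0$ and $M:=\|n_\ini\|_{L^1}\le4\pi$.
\end{itemize}
There are constants $A_*$ and $C$, depending only on $\mu,\epsilon_1,C_0$ and an upper bound for $\|n_\ini\|_{L^2}$, with the following property. If $A\ge A_*$ and
\[
A^{\epsilon_1}\|u_\ini\|_{H^2}\le C_0,
\]
then the solution of \eqref{main} exists for all time, $u$ is bounded in $H^1$, and
\[
\sup_{t\ge0}\|n(t)\|_{L^\infty}\le C(1+\|n_\ini\|_{L^\infty}).
\]
\end{Thm}

\begin{Rem}
This contains the main theorem of \cite{CWWWY}, where Case II is stated for $M<\frac{8\pi}9$. The value $4\pi$ is not optimized. The class of solutions is described in Lemma \ref{local}.
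\end{Rem}

\begin{Rem}
The bootstrap in \cite{CWWWY} carries six functionals. It requires exponential weights in time, estimates of $\px n$ and $\|n\|_{L^\infty}$, a splitting of the averaged density into $z$-modes, and higher order estimates of the averaged cross-stream velocity and pressure. None of these enters the bootstrap here. In return, we do not obtain exponential decay of the non-zero modes, which is not part of the theorem.
\end{Rem}

\begin{Rem}
Apart from textbook facts, we quote one result, the linear no-slip estimate of Chen-Wei-Zhang (Proposition \ref{CWZ}). The proof in \cite{CWWWY} quotes the same estimate and a second one from \cite{CWZ}. We prove a sufficient substitute for the second (Lemma \ref{scalar}). No lemma proved in \cite{CWWWY} is used.
\end{Rem}

\noindent\textbf{Notations}:
\begin{itemize}
\item $g_0$ is the average of $g$ in $x$, and $g_{\neq}=g-g_0$. We put $u'=(u_2,u_3)$, $\nabla'=(\py,\pz)$, $(\partial_1,\partial_2,\partial_3)=(\px,\py,\pz)$ and $D_jg=(g,\partial_jg)$.
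\item $\|\cdot\|$ is the spatial $L^2$ norm, and space-time norms are taken over $(0,T)$. We set
\[
\|g\|_Y=\|g\|_{L^\infty L^2}+\|g\|_{L^2H^1},\qquad\|g\|_Z=\|g\|_Y+A^{\frac13}\|g_{\neq}\|_{L^2L^2}.
\]
\item For a single Fourier mode $g(t,y)e^{i(kx+lz)}$ we write $\eta=(k^2+l^2)^{1/2}$ and $B=A|k|$, and we read $\nabla$ as $(ik,\py,il)$.
\item $A$ is always large. The constants $C$, and those implied by $\ls$, depend at most on the parameters listed in Theorem \ref{thm}. They never depend on $A,T,k,l$.
\end{itemize}

Section \ref{sec2} reduces the theorem to three propositions, which are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. The appendix contains a product inequality, the local theory and the scalar linear estimates.

\section{Key ideas and proof of the main result}\label{sec2}

We use without comment the Poincar\'e inequality, the bound $\|c\|_{H^2}\ls\|n\|$, and the fact that $c\ge0$ when $n\ge0$. We also need the classical Stokes estimate \cite[Chapter III]{Tem}: if $\pt u-\Delta u+\nabla P=F$, $\nabla\cdot u=0$ and $u|_{y=\pm1}=0$, then
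\begin{equation}\label{stokes}
\|\nabla u\|_Y\ls\|\nabla u(0)\|+\|F\|_{L^2L^2}.
\end{equation}

\subsection{The cell density}
As in \cite{BH}, the shear makes the density almost two-dimensional. We do not, however, estimate $n_0$ and $n_{\neq}$ through separate energy identities. We use the identity for $n$ itself, in which the fluid does not appear, and split only the cubic term. Smallness of $\|n_{\neq}\|_{L^2L^2}$ then bounds $\|n\|_Y$ in both cases at once.

\subsection{Splitting of the velocity}
The lift-up effect makes $u_{1,0}$ large. We remove the large part by letting $U(t,y,z)$ solve the heat equation
\begin{equation}\label{U}
\pt U-\Delta U=n_0-Au_{2,0},\qquad U|_{y=\pm1}=0,\qquad U|_{t=0}=0.
\end{equation}
The field $w=u-Ue_1$ is divergence free, vanishes on the walls, and satisfies $w'=u'$ and
\begin{equation}\label{w}
\cL w+Aw_{2,\neq}e_1+\nabla P=F:=n_{\neq}e_1-u\cdot\nabla u,\qquad w|_{t=0}=u_\ini.
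\end{equation}
Splittings of $u_{1,0}$ also appear in \cite{CWZ,CWWWY}. The advantage of this one is that \eqref{U} has no transport term, so $U$ is bounded in $H^2$ by energy norms alone.

\subsection{The two functionals}
We regard the whole nonlinearity in \eqref{w} as a force, in the spirit of Kreiss-Lundbladh-Henningson \cite{KLH} and Liefvendahl-Kreiss \cite{LK}. The only quantity in the bootstrap is
\[
\Phi(T)=\|n_{\neq}\|_{L^2L^2}+\|u\cdot\nabla u\|_{L^2L^2}.
\]
Linear theory will bound the following norm of $w$ in terms of $\Phi$:
\[
E=\|D_1w\|_Z+\|D_3w'\|_Z+\|\nabla w_2\|_Y+A^{-\frac13}\|\pz w\|_Y.
\]
Note that $E$ controls each $\partial_iw_i$ without any loss in $A$. For this reason one product inequality handles all three terms $w_i\partial_iw$. This is a form of the null structure discussed in \cite[Section 2]{CWZ}.

\subsection{Closing the argument}
Let $[0,T^*)$ be the maximal interval of existence given by Lemma \ref{local}.

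\textbf{Step 1:} Suppose that $T<T^*$ and
\begin{equation}\label{H}
\Phi(T)\le A^{-\frac13}\log A.
\end{equation}

\textbf{Step 2:} Under the hypotheses of Theorem \ref{thm}, and for large $A$, we prove the following.

\begin{Prop}\label{P1}
If \eqref{H} holds, then $\|n\|_Y\ls1$.
\end{Prop}

\begin{Prop}\label{P2}
If \eqref{H} holds, then $E\ls1$ and $\Phi(T)\ls A^{-\frac13}$.
\end{Prop}

\begin{Prop}\label{P3}
If $\|n\|_{L^\infty L^2}\ls1$, then $\|n\|_{L^\infty L^\infty}\ls1+\|n_\ini\|_{L^\infty}$.
\end{Prop}

\textbf{Step 3:} The function $\Phi$ is continuous and $\Phi(0)=0$. For large $A$, Proposition \ref{P2} improves \eqref{H} strictly, so \eqref{H} holds for every $T<T^*$. Since $\px u=\px w$ and $u_2=w_2$, applying \eqref{stokes} to \eqref{main} gives
\[
\|\nabla u\|_Y\ls\|u_\ini\|_{H^1}+\|n\|_Y+\Phi(T)+AE\ls A.
\]
Thus $\|n(t)\|+\|u(t)\|_{H^1}$ is bounded on $[0,T^*)$, and $T^*=\infty$ by Lemma \ref{local}. Proposition \ref{P3} gives the bound on $n$, and Theorem \ref{thm} follows. \qed

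\section{Energy estimate for the density: Proof of Proposition \ref{P1}}\label{sec3}

Multiply the equation for $n$ by $2n$. Since $n,c\ge0$,
\begin{equation}\label{energy}
\frac d{dt}\|n\|^2+2\|\nabla n\|^2=\int_\Omega n^2(n-c)-2\mu\int_\Omega n^3\le\|n\|_{L^3}^3\le\frac76\|n_0\|_{L^3}^3+C\|n_{\neq}\|_{L^3}^3.
\end{equation}
By the 3D Gagliardo-Nirenberg inequality,
\[
C\|n_{\neq}\|_{L^3}^3\le C\|n_{\neq}\|^{\frac32}\|\nabla n\|^{\frac32}\le\frac18\|\nabla n\|^2+C\|n\|^4\|n_{\neq}\|^2.
\]
We claim that
\begin{equation}\label{claim}
\|n_0\|_{L^3}^3\le\frac32\|\nabla n\|^2+Cb(t)\|n\|^2,\qquad\text{with }b\ge0,\quad\int_0^Tb\,dt\ls1.
\end{equation}

\emph{Case I.} The 2D inequality $\|n_0\|_{L^3}^3\ls\|n_0\|^2\|\nabla n_0\|$ gives \eqref{claim} with $b=\|n\|^2$, and $\int_0^Tb\le M/\mu$ by \eqref{mass}. This use of the damping is taken from \cite{CWWWY}, which follows Tao-Winkler \cite{TaW}.

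\emph{Case II.} We use the small-mass argument of J\"ager-Luckhaus \cite{JL}, with explicit constants. On $Q=\mathbb I\times\mathbb T$, the function $g=n_0^{3/2}$ vanishes at $y=\pm1$ and satisfies
\[
g\le\frac12\int_{\mathbb I}|\py g|\,dy,\qquad g\le\frac1{2\pi}\int_{\mathbb T}g\,dz+\frac12\int_{\mathbb T}|\pz g|\,dz.
\]
The first bound gives $\int_Qg\le\int_Q|\py g|$. Multiplying the two bounds and integrating, we get
\[
\int_Qn_0^3\le\frac12\Big(\frac1{2\pi}+\frac12\Big)\Big(\int_Q|\nabla g|\Big)^2\le\frac13\cdot\frac94\int_Qn_0\int_Q|\nabla n_0|^2.
\]
By \eqref{mass}, $\int_Qn_0\le M/2\pi\le2$. This proves \eqref{claim} with $b=0$.

In both cases \eqref{energy} now gives
\begin{equation}\label{gron}
\frac d{dt}\|n\|^2+\frac18\|\nabla n\|^2\le C_1\big(b+\|n\|^2\|n_{\neq}\|^2\big)\|n\|^2.
\end{equation}
Choose $K\ls1$ with $K\ge(1+\|n_\ini\|^2)\exp(1+C_1\int_0^Tb)$, and let $A$ be so large that $2C_1KA^{-2/3}\log^2A\le1$. As long as $\|n\|^2\le2K$, Gr\"onwall's inequality and \eqref{H} give $\|n\|^2\le K$. By continuity, $\|n\|^2\le K$ on $[0,T]$. Integrating \eqref{gron} then bounds $\|\nabla n\|_{L^2L^2}$. \qed

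\section{Estimates for the force: Proof of Proposition \ref{P2}}\label{sec4}

\subsection{Linear estimate for $E$}

\begin{Lem}\label{lin}
The solution of \eqref{w} satisfies $E\ls S\log A$, where $S=\|u_\ini\|_{H^2}+\|F\|_{L^2L^2}$.
\end{Lem}

\begin{proof}
The average $w_0$ solves the Stokes system with force $F_0$, so \eqref{stokes} bounds its contribution to $E$. By Parseval's identity it remains to treat one mode with $k\ne0$. Let $S$ refer to that mode. The usual variables $\Delta w_2$ and $\omega=\pz w_1-\px w_3$ satisfy
\begin{align*}
\cL\Delta w_2&=\nabla\cdot(\px F_2,\,-\px F_1-\pz F_3,\,\pz F_2),\\
\cL\omega&=\nabla\cdot(-F_3,\,0,\,F_1)-A\pz w_2,
\end{align*}
with $w_2=\py w_2=\omega=0$ on the walls.

Since $\py w_2=-ikw_1-ilw_3$, we have $\|\nabla\Delta w_2(0)\|\ls\eta S$. Proposition \ref{CWZ}, divided by $\eta$, therefore gives
\begin{equation}\label{w2}
\big((B/\eta)^{\frac12}+\eta\big)\|\nabla w_2\|_{L^2L^2}+\|\nabla w_2\|_Y\ls S.
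\end{equation}
Considering $\eta\le A^{1/3}$ and $\eta>A^{1/3}$ separately, we see that $(B/\eta)^{1/2}+\eta\ge A^{1/3}$. Hence $\|\nabla w_2\|_Z\ls S$.

Next apply Lemma \ref{scalar} to $\omega$ twice, with $-A\pz w_2$ first in the role of $h$ and then in the role of $g$. By \eqref{w2},
\begin{align*}
\|\omega\|_Z&\ls S+(B\eta)^{-\frac12}\log A\cdot A\eta\,(\eta/B)^{\frac12}S\ls\frac\eta{|k|}S\log A,\\
\|\omega\|_Z&\ls S+A^{\frac23}\|\nabla w_2\|_{L^2L^2}\ls A^{\frac13}S.
\end{align*}
Finally, the identities $\eta^2w_1=ik\py w_2-il\omega$ and $\eta^2w_3=il\py w_2+ik\omega$ give
\begin{align*}
|k|\,\|w_1\|_Z+\eta\|w_3\|_Z&\ls\|\py w_2\|_Z+\frac{|k|}\eta\|\omega\|_Z\ls S\log A,\\
|l|\,\|w_1\|_Z&\le\|\py w_2\|_Z+\|\omega\|_Z\ls A^{\frac13}S.
\end{align*}
As $|k|\ge1$, every term of $E$ is now bounded.
\end{proof}

\subsection{Quadratic terms}

\begin{Lem}\label{quad}
We have
\[
\|w\cdot\nabla w\|_{L^2L^2}\ls A^{\frac14}E^2,\qquad\big\||w'_{\neq}|^2\big\|_{L^2L^2}\ls A^{-\frac1{12}}E^2,\qquad\|nw\|_{L^2L^2}\ls E\|n\|_Y.
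\]
\end{Lem}

\begin{proof}
By the definition of $E$,
\[
\|D_iw_i\|_Y+\|w_2\|_{L^\infty H^1}+\|D_1\nabla w\|_{L^2L^2}\ls E,\qquad\|\pz w\|_Y\le A^{\frac13}E.
\]
Use \eqref{prod} with $g=w_i$ and $h=\partial_iw$. Take the second entry of the minimum when $i=2$, and the first otherwise. Listing the factors in the order of \eqref{prod}, we obtain
\begin{align*}
\|w_1\px w\|_{L^2L^2}^2&\ls E\cdot E^2\cdot E^{\frac12}\cdot E^{\frac12},\\
\|w_2\py w\|_{L^2L^2}^2&\ls E\cdot E^2\cdot E^{\frac12}\cdot(A^{\frac13}E)^{\frac12},\\
\|w_3\pz w\|_{L^2L^2}^2&\ls E\cdot A^{\frac13}E^2\cdot E^{\frac12}\cdot(A^{\frac13}E)^{\frac12}.
\end{align*}
This proves the first bound. For the other two take $i=1$ and the first entry. The choice $g=h=w'_{\neq}$ gives $E\cdot E^2\cdot E^{1/2}\cdot(A^{-1/3}E)^{1/2}$, because $\|D_3w'_{\neq}\|_{L^2L^2}\le A^{-1/3}E$. The choice $g=w$, $h=n$ gives $E^2\|n\|_Y^2$.
\end{proof}

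\subsection{The zero modes}
Assume \eqref{H} from now on, and put $\sigma=\min\{\epsilon_1-\frac23,\frac1{24}\}>0$. By Lemma \ref{lin},
\begin{equation}\label{E}
E\ls A^{-\frac13}\log^2A.
\end{equation}
The field $u_0'$ solves the forced 2D Navier-Stokes system
\[
\pt u_0'-\Delta u_0'+u_0'\cdot\nabla'u_0'+\nabla'P_0=-\nabla'\cdot(w'_{\neq}\otimes w'_{\neq})_0,\qquad\nabla'\cdot u_0'=0.
\]
Its energy inequality and Lemma \ref{quad} give
\begin{equation}\label{roll}
\|u_0'\|_Y\ls\|u_\ini\|+A^{-\frac1{12}}E^2\ls A^{-\epsilon_1}+A^{-\frac34}\log^4A\ls A^{-\frac23-\sigma}.
\end{equation}
The right side of \eqref{U} lies in $L^2H_0^1$. Expanding in Dirichlet eigenfunctions, we find $\|\Delta U(t)\|\le\|\nabla(n_0-Au_{2,0})\|_{L^2L^2}$. By Proposition \ref{P1} and \eqref{roll},
\begin{equation}\label{streak}
\|U\|_{L^\infty L^\infty}\ls\|U\|_{L^\infty H^2}\ls\|n\|_Y+A\|u_0'\|_Y\ls A^{\frac13-\sigma}.
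\end{equation}

\subsection{The bound for $\Phi$}
We have
\[
u\cdot\nabla u=w\cdot\nabla w+U\px w+(w'\cdot\nabla'U)e_1.
\]
The one-dimensional Sobolev inequality, used in $y$ for $\nabla'U$ and in $z$ for $w'$, gives
\[
\|w'\cdot\nabla'U\|^2\le\sup_y\int|\nabla'U|^2dz\cdot\iint\sup_z|w'|^2dxdy\ls\|U\|_{H^2}^2\|D_3w'\|^2.
\]
Moreover, by \eqref{E} and \eqref{roll},
\[
\|\px w\|_{L^2L^2}+\|D_3w'\|_{L^2L^2}\ls A^{-\frac13}E+\|u_0'\|_Y\ls A^{-\frac23}\log^2A.
\]
Together with Lemma \ref{quad} and \eqref{streak}, this yields
\[
\|u\cdot\nabla u\|_{L^2L^2}\ls A^{-\frac5{12}}\log^4A+A^{-\frac13-\sigma}\log^2A\ls A^{-\frac13}.
\]

For the density, let $(-\Delta)^{-1}$ be the Dirichlet inverse and write
\[
\cL n=\nabla\cdot G-U\px n,\qquad G=-nw-n\nabla c+\mu\nabla(-\Delta)^{-1}n^2.
\]
By the embeddings $H^1\subset L^6$ and $L^{6/5}\subset H^{-1}$, the last two terms of $G$ have $L^2$ norm $\ls\|n\|\,\|n\|_{L^3}$. Hence $\|G\|_{L^2L^2}\ls E\|n\|_Y+\|n\|_Y^2\ls1$. Apply Lemma \ref{scalar} with $g=-U\px n$ and $h=0$ to each mode with $k\neq0$, and sum the squares:
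\[
A^{\frac13}\|n_{\neq}\|_{L^2L^2}\ls\|n_\ini\|+\|G\|_{L^2L^2}+A^{-\frac13}\|U\|_{L^\infty L^\infty}\|n\|_Y\ls1.
\]
Thus $\Phi(T)\ls A^{-1/3}$, and $E\ls1$ by \eqref{E}. \qed

\section{The maximum of the density: Proof of Proposition \ref{P3}}\label{sec5}

This is the Moser-Alikakos iteration \cite{Ali}. Let $p\ge2$ and $g=n^p$. By Lemma \ref{local}, $n$ is bounded on $[0,T]$, so we may test its equation with $2pn^{2p-1}$. Using $\|g\|_{L^4}\le\|g\|_{L^1}^{1/10}\|g\|_{L^6}^{9/10}$, we get
\begin{align*}
\frac d{dt}\|g\|^2+3\|\nabla g\|^2&\le(2p-1)\int_\Omega(n-c)g^2\le2p\|n\|\,\|g\|_{L^4}^2\\
&\le Cp\|g\|_{L^1}^{\frac15}\|\nabla g\|^{\frac95}\le2\|\nabla g\|^2+Cp^{10}\|g\|_{L^1}^2.
\end{align*}
Since $\|g\|\le\|\nabla g\|$, it follows that $\sup_t\|g\|^2\le\max\{\|g(0)\|^2,\,Cp^{10}\sup_t\|g\|_{L^1}^2\}$. Therefore the numbers
\[
N_p=\max\{\|n_\ini\|+\|n_\ini\|_{L^\infty},\ \|n\|_{L^\infty L^p}\}
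\]
satisfy $N_{2p}\le(Cp^{10})^{1/(2p)}N_p$. The product of these factors over $p=2,4,8,\dots$ converges. Hence $\|n\|_{L^\infty L^\infty}\ls N_2\ls1+\|n_\ini\|_{L^\infty}$. \qed

\appendix
\section{Auxiliary results}

\subsection{A product inequality}

\begin{Lem}
If $\{i,j,m\}=\{1,2,3\}$, then
\begin{equation}\label{prod}
\begin{aligned}
\|gh\|_{L^2L^2}^2\ls{}&\|D_ig\|_{L^\infty L^2}\min\big\{\|g\|_{L^2H^1}\|h\|_{L^\infty L^2},\ \|g\|_{L^\infty H^1}\|h\|_{L^2L^2}\big\}\\
&\times\|D_jh\|_{L^2L^2}^{\frac12}\|D_mh\|_{L^2L^2}^{\frac12}.
\end{aligned}
\end{equation}
\end{Lem}

\begin{proof}
Let $Q$ denote a slice $\{x_i={\rm const}\}$. We use the multiplicative Sobolev and Ladyzhenskaya inequalities
\[
\|g\|_{L^6}^3\ls\|D_1g\|\|D_2g\|\|D_3g\|,\qquad\|h\|_{L^4(Q)}^4\ls\|h\|_{L^2(Q)}^2\|D_jh\|_{L^2(Q)}\|D_mh\|_{L^2(Q)}.
\]
They need no boundary conditions: they follow by Gagliardo's argument from the one-dimensional bound $\sup_{x_r}|f|\ls\int|D_rf|\,dx_r$, applied to $f=|g|^4$ and to $f=|h|^2$. The same bound gives
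\[
\sup_{x_i}\|g\|_{L^4(Q)}^4\ls\|g\|_{L^6}^3\|D_ig\|\ls\|D_ig\|^2\|g\|_{H^1}^2.
\]
Consequently
\[
\|gh\|^2\le\sup_{x_i}\|g\|_{L^4(Q)}^2\int\|h\|_{L^4(Q)}^2dx_i\ls\|D_ig\|\,\|g\|_{H^1}\|h\|\,\|D_jh\|^{\frac12}\|D_mh\|^{\frac12}.
\]
H\"older's inequality in time finishes the proof.
\end{proof}

\subsection{Local theory}

\begin{Lem}\label{local}
For data as in Theorem \ref{thm} and any $A$, system \eqref{main} has a unique maximal solution on an interval $[0,T^*)$ such that, for every $T<T^*$,
\[
n\in C([0,T];L^2)\cap L^2H_0^1,\qquad u\in C([0,T];H_0^1)\cap L^2H^2.
\]
If $T^*<\infty$, then $\|n(t)\|+\|u(t)\|_{H^1}$ is unbounded. The density is nonnegative, is bounded on each $[0,T]\times\Omega$, and satisfies
\begin{equation}\label{mass}
\|n(t)\|_{L^1}+\mu\int_0^t\|n\|^2ds\le M.
\end{equation}
\end{Lem}

\begin{proof}
Let $T\le1$ and $X=\|n\|_Y+\|\nabla u\|_Y$. Regard \eqref{main} as a heat equation with force in $L^2H^{-1}$, coupled to a Stokes system with force in $L^2L^2$. Since $\|g\|_{L^2L^3}\ls T^{1/4}\|g\|_Y$, the embeddings $H^1\subset L^6$ and $L^{6/5}\subset H^{-1}$ bound both forces by $C(A)T^{1/4}(X+X^2)$. All terms are linear or bilinear, so the contraction principle applies for a time that depends only on $A$, $\mu$ and $\|n_\ini\|+\|u_\ini\|_{H^1}$. This gives existence, uniqueness and the blow-up criterion.

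Testing with the negative part $n_-$ gives
\[
\tfrac12\tfrac d{dt}\|n_-\|^2+\|\nabla n_-\|^2\le C\|n\|\,\|n_-\|_{L^4}^2\le\|\nabla n_-\|^2+C\|n\|^4\|n_-\|^2,
\]
so $n\ge0$. For \eqref{mass}, test with $\min\{n/\varepsilon,1\}$ and let $\varepsilon\to0$. The diffusion term has the good sign, and the chemotactic term is at most $\iint_{\{0<n<\varepsilon\}}|\nabla c||\nabla n|\to0$.

Finally, $n$ solves the linear equation $\pt n-\Delta n+\nabla\cdot(Vn)+an=0$ with $V=Aye_1+u+\nabla c\in L^\infty L^6$ and $a=\mu n\in L^\infty L^2$. Energy solutions of such an equation with bounded data are bounded whenever $|V|^2,a\in L^\infty L^q$ for some $q>\frac32$ \cite[Chapter III, Theorem 7.1]{LSU}.
\end{proof}

\begin{Rem}
Higher regularity persists on $[0,T^*)$ in the usual way. The drift $V$ is subcritical, so $n$ stays in $H_0^1$ if it starts there. Since $\pt n\in L^2H^{-1}$, the energy estimate for $\pt u$ keeps $u$ in $H^2$. Neither fact is used above.
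\end{Rem}

\subsection{Time-space estimates}
Both statements below concern one Fourier mode with $k\neq0$. Thus $\cL=\pt+iAky-\py^2+\eta^2$.

\begin{Prop}[Chen-Wei-Zhang {\cite[Section 10]{CWZ}}]\label{CWZ}
Let $A$ exceed an absolute constant. If $\cL\Delta\varphi=\nabla\cdot G$ and $\varphi=\py\varphi=0$ at $y=\pm1$ for $t\ge0$, then
\[
(B\eta)^{\frac12}\|\nabla\varphi\|_{L^2L^2}+\eta\|\Delta\varphi\|_{L^2L^2}+\eta\|\nabla\varphi\|_{L^\infty L^2}\ls\|G\|_{L^2L^2}+\eta^{-1}\|\nabla\Delta\varphi(0)\|.
\]
\end{Prop}

This is their space-time estimate for the no-slip problem, also recalled in the appendix of \cite{CWWWY}. We have set the viscosity to $1/A$, undone the time scaling, and dropped the exponential weight and two terms on the left. By density it applies to weak solutions $\varphi\in L^2H^2_0$.

The next lemma is a version of the Dirichlet estimate in \cite[Section 10]{CWZ} with a logarithmic loss. The loss is harmless here and allows a short proof. The truncated sign multiplier is a known device in resolvent estimates; see \cite{CLWZ,Wei}.

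\begin{Lem}\label{scalar}
Let $A\ge3$. If $\cL\theta=R:=\nabla\cdot G+g+h$ and $\theta=h=0$ at $y=\pm1$, then
\[
\|\theta\|_Z\ls\|\theta(0)\|+\|G\|_{L^2L^2}+A^{-\frac13}\|g\|_{L^2L^2}+(B\eta)^{-\frac12}\log A\,\|\nabla h\|_{L^2L^2}.
\]
\end{Lem}

\begin{proof}
By conjugation we may take $k>0$. By linearity it suffices to treat the cases $\theta(0)=0$ and $R=0$.

\emph{The case $\theta(0)=0$.} Extend $G,g,h$ by zero outside $(0,T)$. Extend $\theta$ by zero for $t<0$, and by solving the equation for $t>T$, where it decays exponentially. Take the Fourier transform in time, with dual variable $\tau=-B\lambda$, and keep the same letters. For almost every $\lambda\in\mathbb R$,
\[
-\py^2\theta+\eta^2\theta+iB(y-\lambda)\theta=R.
\]
Put $d=B^{-1/3}$, let $\chi$ be $(y-\lambda)/d$ truncated to $[-1,1]$, and set
\[
\rho=\eta^2+d^{-2}+B|y-\lambda|,\qquad N^2=\|\py\theta\|^2+\int\rho|\theta|^2dy.
\]
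Test with $\theta$ and take the real part, then test with $\chi\theta$ and take the imaginary part:
\[
\|\nabla\theta\|^2\le|\langle R,\theta\rangle|,\qquad B\int(y-\lambda)\chi|\theta|^2dy\le|\langle R,\chi\theta\rangle|+d^{-1}\|\theta\|\|\py\theta\|.
\]
Where $|y-\lambda|\ge d$ we have $\rho-\eta^2\le2B(y-\lambda)\chi$. On the remaining interval, of length at most $2d$, we use $\rho-\eta^2\le2d^{-2}$ and $\|\theta\|_{L^\infty}^2\le\|\theta\|\|\py\theta\|$. Hence
\[
N^2\le|\langle R,\theta\rangle|+2|\langle R,\chi\theta\rangle|+6d^{-1}\|\theta\|\|\py\theta\|.
\]
The last term is at most $\frac12N^2+18|\langle R,\theta\rangle|$. Since $\|\nabla(\chi\theta)\|\le2N$, we obtain
\[
N^2\ls|\langle R,\theta\rangle|+|\langle R,\chi\theta\rangle|\ls NJ,\qquad J:=\|G\|+\|\rho^{-\frac12}g\|+\|\rho^{-\frac12}h\|.
\]
Thus $N^2+|\langle R,\theta\rangle|\ls J^2$.

Clearly $\|\rho^{-1/2}g\|\le A^{-1/3}\|g\|$. For $h$, split the integral at $|y-\lambda|=1/\eta$, and use $B/\eta^3\le A$ and $\eta\|h\|_{L^\infty}^2\le\|\nabla h\|^2$:
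\[
\int\frac{|h|^2}\rho dy\le\frac\eta B\|h\|^2+\frac2B\log\Big(1+\frac B{\eta^3}\Big)\|h\|_{L^\infty}^2\ls\frac{\log A}{B\eta}\|\nabla h\|^2.
\]
Integration in $\tau$ and Plancherel's theorem now bound $\|\nabla\theta\|_{L^2L^2}+A^{1/3}\|\theta\|_{L^2L^2}$ as claimed. The energy identity and Plancherel's theorem also give
\[
\|\theta(T)\|^2\le2\,{\rm Re}\int_{\mathbb R}\langle R,\theta\rangle\,dt\ls\int_{\mathbb R}J^2d\tau.
\]
Since $T$ may be replaced by any earlier time, this bounds $\|\theta\|_{L^\infty L^2}$.

\emph{The case $R=0$.} The energy identity gives $\|\theta\|_Y\ls\|\theta(0)\|$. With $\zeta=\exp(-A^{2/3}t)$ we have $A^{1/3}\|\zeta\theta\|_{L^2L^2}\le\|\theta(0)\|$. The function $(1-\zeta)\theta$ vanishes at $t=0$ and solves the equation with force $g=A^{2/3}\zeta\theta$. The first case therefore gives $A^{1/3}\|(1-\zeta)\theta\|_{L^2L^2}\ls\|\theta(0)\|$. Adding the two bounds completes the proof.
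\end{proof}

\end{document}
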